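# Stripe order in exact ground states of repulsive Fermi gases in four-leg optical tubes

Claude

*Autonomous unpublished manuscript*

---

Stripes in the doped four-leg Hubbard tube have so far been inferred from numerical calculations. We prove that they occur in the exact ground states of the infinite tube when the tunneling between plaquettes is weak. At strong repulsion and zero field, the tube has incompressible stripe phases at hole dopings 1/8 and 1/6, the latter made of singlet pairs of holes. At $U/t=12$ and doping 1/8, a Zeeman field gives intertwined spin- and charge-density waves, both with long-range order. At weak repulsion and with unequal legs, *d*-wave pairs crystallize at doping 1/4. Superfluid and pair-density-wave orders are absent in all four phases. The proof localizes a defect of the stripe pattern scale by scale and needs no spin gap.

---

## 1. Introduction

Whether on-site repulsion alone arranges doped holes into stripes is a basic question for correlated fermions, and optical lattices can now address it. Leprévost, Juillet and Frésard [1] studied it in a tube of four-site plaquettes. With the hopping inside a plaquette as the energy unit, we consider

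$$H=\sum_x H^{\square}_x+\tau\sum_x T_x-\mu N-\zeta S^z,\qquad T_x=-\sum_{i=1}^4\sum_\sigma\kappa_i\left(c^\dagger_{x,i\sigma}c_{x+1,i\sigma}+\text{h.c.}\right).\tag{1}$$

Here $H^\square_x$ is the Hubbard Hamiltonian of plaquette $x$, a four-site ring with repulsion $U$. The leg amplitudes are $\kappa_1=\kappa_3=1$ and $\kappa_2=\kappa_4=\kappa$. The number of holes on a plaquette is $n_x=4-N_x$, and the doping is $\delta=\langle n_x\rangle/4$.

Ref. [1] treated $\tau=\kappa=1$, $\zeta=0$ with symmetry-projected mean-field states on at most 32 plaquettes. It found intertwined spin and charge stripes. They coexist with *d*-wave pairing, except at commensurate fillings, where pairing is suppressed. Later simulations support stripes [2–4], but nearly degenerate states keep the outcome sensitive to the method [5,6].

The rigorous results known to us concern other mechanisms, such as flat bands [7], tuned extended models [8] or one immobile species [9]. We know of no proof of stripe order in a doped, spin-symmetric Hubbard model with nearest-neighbor hopping on a square-lattice cylinder.

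This paper gives one for small $\tau$, a parameter controlled by a separate laser in the setup of Ref. [1]. The closest earlier work is the perturbative study of weakly coupled plaquettes in two dimensions by Tsai, Yao and Kivelson [10,11], which includes spin-3/2 holes and crystalline phases. We borrow their starting point.

A truncated expansion does not establish long-range order, however. At doping 1/8 and zero field, the spins also remain macroscopically degenerate at second order. The usual stability theorems [12,13] then do not apply, and we use a different argument.

Section 2 brings Eq. (1) to a convenient form. Section 3 shows that a crystalline pattern survives all remaining terms. Section 4 gives the stripe phases, and the Appendix contains the plaquette calculations.

## 2. Methodology: Dressed plaquettes

A *ground state* means a translation-invariant state of the infinite tube with minimal energy per plaquette. After a Jordan–Wigner transformation, Eq. (1) is a nearest-neighbor chain with 256 states per site, and we work with that chain.

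We treat the four regimes of Table 1. The symbol $\circ$ denotes the singlet ground state $\Omega$ of a half-filled plaquette, and $\bullet$ denotes a doped plaquette. The same symbols denote the corresponding projectors.

**Table 1.** The four stripe phases. $U_0$ is a sufficiently large constant and $U_1$ a sufficiently small one. Rows (a)–(c) have $\kappa=1$, and rows (b)–(d) have $\zeta=0$. The last three columns are used in Theorem 1.

| | Regime | $\bullet$ | Cell | $\delta$ | $m_c$ | $O_x$ | $m_s$ |
|---|---|---|---|---|---|---|---|
| (a) | $U=12$, $0.15\le\zeta\le0.27$ | one hole, $S^z=3/2$ | $\bullet\circ$ | 1/8 | 1/2 | $S^z_x$ | 3/4 |
| (b) | $U\ge U_0$ | one hole, $S=3/2$ | $\bullet\circ$ | 1/8 | 1/2 | $\vec S_x^{\,2}$ | 15/8 |
| (c) | $U\ge U_0$ | one hole, $S=3/2$ | $\bullet\bullet\circ$ | 1/6 | 1/3 | $\vec S_x\cdot\vec S_{x+1}$ | 5/4 |
| (d) | $0<U\le U_1$, small $\kappa$ | *d*-wave hole pair | $\bullet\circ$ | 1/4 | 1 | – | – |

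The cell has $p$ plaquettes and $q$ holes. A string of hole numbers is *perfect* if it occurs in the periodic repetition of the cell. It suffices to check this on all windows of three plaquettes.

We set $\varepsilon=\tau$ in rows (a)–(c) and $\varepsilon=\tau+\kappa$ in row (d), and take $\varepsilon$ small. Constants $c,C>0$ may depend on $U$ and $\zeta$, but not on $\varepsilon$ or on any length.

Choose $\mu_0$ so that $\circ$ and $\bullet$ are degenerate, and let $h^0_x$ be $H^\square_x-\mu_0N_x-\zeta S^z_x$ measured from their energy. The Appendix shows that $h^0_x\ge0$ and that its kernel consists of exactly these *low* states. Let $P_x$ project on them, and put $Q_x=1-P_x$.

One fermion cannot connect two low states, since they differ by spin $3/2$ or by two particles:

$$P_x\,c_{x,i\sigma}P_x=0.\tag{2}$$

We use a local Schrieffer–Wolff transformation [14]. Put $\Pi_x=P_xP_{x+1}$, and let $R_x$ be the inverse of $h^0_x+h^0_{x+1}$ on the complement of its kernel. Define

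$$X_x=R_xT_x\Pi_x-\Pi_xT_xR_x,\qquad \mathcal U=\exp\Big(\tau\,\mathrm{ad}\sum_xX_x\Big).$$

The automorphism $\mathcal U$ commutes with translations and preserves the mean density. It changes a local observable by $O(\tau)$ in norm. Since $[X_x,h^0_x+h^0_{x+1}]=-(T_x\Pi_x+\Pi_xT_x)$,

$$\begin{aligned}\mathcal U(H)={}&\sum_x h^0_x-(\mu-\mu_0)N+\tau\sum_x(1-\Pi_x)T_x(1-\Pi_x)\\&+\tau^2\sum_{|x-y|\le1}\Big[X_y,\;T_x-\tfrac12(T_x\Pi_x+\Pi_xT_x)\Big]+\cdots\end{aligned}\tag{3}$$

up to a constant. Each further commutator adds at most one plaquette to the support. The number of nested commutators of order $m$ per site is at most $C^m m!$. Hence the terms of order $\tau^m$ span at most $m+1$ plaquettes and have total norm at most $(C\tau)^m$ per site.

By Eq. (2), a hop out of the low space excites both of its plaquettes. The commutators with $y\ne x$ therefore vanish between low states. Those with $y=x$ give $G_x=-\Pi_xT_xR_xT_x\Pi_x$.

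The Appendix shows that

$$G_x=-a\circ_x\circ_{x+1}-b\,(\circ_x\bullet_{x+1}+\bullet_x\circ_{x+1})+\bullet_x\bullet_{x+1}\big[-a'+j(F_x-6)\big],\tag{4}$$

with an additional $O(\kappa)$ term in row (d). Here $F_x=\vec S_x\cdot\vec S_{x+1}+15/4$, whose eigenvalues on two spins $3/2$ are $0,1,3,6$. One has $j>0$ in rows (b) and (c), and $j=0$ otherwise. In every row,

$$v:=2b-a-a'>6j.\tag{5}$$

Take $\mu-\mu_0$ of order $\tau^2$. On low states, $\bullet_x\bullet_{x+1}-\circ_x\circ_{x+1}=\bullet_x+\bullet_{x+1}-1$. Up to constants and telescoping terms, the coefficient of $\tau^2$ on the low space is thus the sum of the bond energies

$$(v-M)\circ_x\circ_{x+1}+\bullet_x\bullet_{x+1}(M-6j+jF_x),\tag{6}$$

where $M$ is a nonconstant affine function of $(\mu-\mu_0)/\tau^2$. We rewrite this sum as $\sum_xw_x$, with $w_x$ acting on the window $(1,2,3)=(x-1,x,x+1)$.

In rows (a), (b) and (d), choose $6j<M<v$, and let $w_x$ be the average of Eq. (6) over the two bonds of the window.

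In row (c), choose $0<u:=6j-M<9j/8$. Substituting $\circ=1-\bullet$ shows that, up to telescoping terms,

$$\tfrac13-\bullet_1\bullet_2=\tfrac13\circ_1\circ_2+\tfrac23(\circ_1\bullet_2\circ_3-\bullet_1\bullet_2\bullet_3).$$

We may therefore take

$$w_x=\tfrac12\big(v-M+\tfrac u3\big)(\circ_1\circ_2+\circ_2\circ_3)+\tfrac{2u}3(\circ_1\bullet_2\circ_3-\bullet_1\bullet_2\bullet_3)+\tfrac j2(\bullet_1\bullet_2F_1+\bullet_2\bullet_3F_2).$$

Since $\vec S_2\cdot(\vec S_1+\vec S_3)\ge-6$, this is at least $3j/4-2u/3>0$ on $\bullet\bullet\bullet$.

In each row we keep $M$ in a fixed closed subinterval of its range, and set $w_x=0$ unless the whole window is low.

**Proposition 1.** *Up to terms that only shift the energy density by a constant, $\mathcal U(H)=\sum_xh_x+\sum_JV_J$. The interaction is translation invariant, $J$ runs over finite intervals, and the following hold.*

*(P1) $h_x=h^0_x+\tau^2w_x$, with $cQ_x\le h^0_x\le CQ_x$ and $0\le w_x\le C$. Both terms commute with all $n_y$ and $Q_y$.*

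*(P2) On a low window that is not perfect, $w_x\ge c$. On a perfect low window, $w_x$ is a sum of nonnegative operators, each acting inside one cell and annihilating a fixed low cell state $\varphi$.*

*(P3) $V_J$ conserves the number of holes in $J$, and*

$$\big\|K_J^{-1/2}V_JK_J^{-1/2}\big\|\le C\varepsilon\,20^{-|J|},\qquad K_J=\begin{cases}\tau^2+\sum_{x\in J}Q_x,&|J|\le4,\\ \tau^2,&|J|>4.\end{cases}$$

*Proof.* Properties (P1) and (P2) follow from the formulas for $w_x$. In row (c), $\varphi$ is the singlet of the two spins $3/2$ times $\Omega$. In the other rows, $w_x$ vanishes on perfect windows.

The remaining terms are of three kinds.

- The first-order terms of Eq. (3) vanish on the low space from both sides, and $K_J\ge1$ off that space.
- The second-order terms have norm $O(\tau^2)$, and their block between low states is zero, or $O(\kappa\tau^2)$ in row (d).
- The higher orders supported on $J$ have norm at most $\sum_{m\ge\max(3,|J|-1)}(C\tau)^m\le C'\tau^3\,20^{-|J|}$.

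Each kind satisfies (P3). ∎

## 3. Reliability of the crystalline pattern at all length scales

The terms $V_J$ create defects everywhere, and we must show that these do not disorder the pattern. We measure the position of the crystal by a height function, in the spirit of Ref. [15]. Define $A_x$, up to an additive constant, by

$$A_x-A_{x-1}=n_x+\dots+n_{x+p-1}-q.$$

If $n_x,\dots,n_{x+p-1}$ agree with the translate $r\in\mathbb Z_p$ of the perfect pattern, give $x$ the *label* $(A_x,r)$. Otherwise $x$ has no label.

For a block $B$ of $\ell$ consecutive sites, set

$$d_B=1-\frac1\ell\,(\text{largest number of sites of }B\text{ sharing a label}).$$

Let $\bar B$ be $B$ extended by six sites at each end. Three facts will be used.

(F1) If $n_x,\dots,n_{x+p}$ is perfect, then $x$ and $x+1$ share a label.

(F2) Rearranging the holes inside $J$ changes at most $|J|+2$ labels. It thus changes $d_B$ by at most $3|J|/\ell$.

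(F3) Let $4$ divide $\ell$, and let $B_1,B_2,B_3$ be the left, middle and right sub-blocks of length $\ell/2$. If $d_{B_i}<s\le1/4$ for all $i$, then $d_B<s$. Indeed, successive sub-blocks overlap on $\ell/4$ sites, and each has fewer than $\ell/8$ exceptional sites. Their majority labels therefore agree.

**Proposition 2.** *Let $\omega$ be a ground state of a Hamiltonian satisfying (P1)–(P3), with $\varepsilon$ small. Then $\omega(h_x)\le C\varepsilon\tau^2$. Moreover, there is $\theta=C_1\sqrt\varepsilon$ such that every block of length $\ell=2^k$, $k\ge1$, satisfies*

$$\mathrm{Prob}_\omega(d_B\ge2\theta)\le C/\ell.\tag{7}$$

Let $e$ be the minimal energy per site. The product of cell states $\varphi$ gives $e\le C\varepsilon\tau^2$. Property (P3) gives $e\ge(1-C\varepsilon)\,\omega(h_x)-C\varepsilon\tau^2$. This proves the first claim, and also $|e|\le C\varepsilon\tau^2$. From now on we subtract $e$ per site from the Hamiltonian.

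To prove Eq. (7), we show that a disordered block would allow the energy to be lowered. A *protocol* is a finite sequence of measurements and replacements within a finite interval. Each step may depend on earlier outcomes and may change the length of the interval. Its *gain* in a given state is the mean decrease in energy. Gains of successive steps add.

**Lemma 1.** *No protocol has positive gain in a ground state.*

*Proof.* Every state of a finite segment has energy at least $-C$. Otherwise, repeating it periodically would give a negative energy density.

Suppose a protocol has gain $g>0$. Restrict $\omega$ to $mD$ sites, and apply the protocol at $m$ places spaced by $D$. Operations on disjoint intervals do not change each other's reduced states. The final mean energy is thus at most $C-m(g-o(1))$. Here $o(1)$ accounts for terms $V_J$ reaching two places, and tends to zero as $D\to\infty$. Taking $D$ and then $m$ large gives a contradiction. ∎

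The next three lemmas apply to arbitrary states. Write $\mathcal E(I)=\sum_{x\in I}\langle h_x\rangle$.

**Lemma 2 (repair).** *Fix $c_0>0$ and let $\varepsilon$ be small enough. If an interval satisfies $\mathcal E(I)\ge c_0\tau^2|I|$, some protocol has gain at least $\mathcal E(I)/4$.*

*Proof.* Let $I^+$ be $I$ extended by twelve sites at each end. Consider the following protocol.

1. On each side of $I$, measure $n_y$ and $Q_y$ on the eight adjacent sites. That side *passes* if these sites are low and perfect.
2. On each side, cut a bond that has at least three measured sites on either hand. Choose a cell boundary if the side passed, which is possible because $p\le3$.
3. Replace everything between the cuts by copies of $\varphi$, changing the length by at most two.

The measurements commute with all $h_x$. The replacement removes nonnegative terms, including all $h_x$ with $x\in I$. The new terms vanish, except for the windows $w_x$ that straddle a cut.

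On a passing side, these windows do not increase, by (P2). On a failing side, they cost at most $C\tau^2$. Failure requires an excited site or an imperfect window, so its probability is at most $C\tau^{-2}[\mathcal E(I^+)-\mathcal E(I)]$.

By (P3), the affected terms $V_J$ contribute at most $C\varepsilon[\tau^2|I^+|+\mathcal E(I^+)]$ in absolute value, both before and after. The change of length costs at most $2|e|$. The gain is therefore at least

$$\mathcal E(I)-C_2\big[\mathcal E(I^+)-\mathcal E(I)\big]-C\varepsilon\big[\mathcal E(I^+)+\tau^2|I^+|\big].\tag{8}$$

Now put $I_0=I$, $I_{m+1}=I_m^+$ and $\mathcal E_m=\mathcal E(I_m)$. Take the first $m$ with $C_2(\mathcal E_{m+1}-\mathcal E_m)\le\mathcal E_m/2$. It exists because $\mathcal E_m$ grows at most linearly.

Up to that index the growth is geometric, so $\mathcal E_m\ge(1+m/2C_2)\,\mathcal E_0$. The hypothesis then gives $\tau^2|I_{m+1}|\le C\mathcal E_m$, with $C$ depending on $c_0$. Equation (8), applied to $I_m$, gives a gain of at least $(1/2-C\varepsilon)\mathcal E_m\ge\mathcal E_0/4$. ∎

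The next estimate is a form of the IMS localization formula [16].

**Lemma 3 (soft measurement).** *Let $\chi=(\chi_i)$ be a real unit vector depending on the hole numbers in $B$ and the two sites to its right. Let the state be supported on a set $\mathcal S$ of such configurations. Suppose $|\chi(n)-\chi(n')|\le\Gamma|J|$ whenever $n,n'\in\mathcal S$ differ by a rearrangement inside $J$. Then the measurement with Kraus operators $\chi_i$ costs at most*

$$C\varepsilon\Gamma^2\big[\tau^2|\bar B|+\mathcal E(\bar B)\big].$$

*Proof.* The $h_x$ are unaffected. Between configurations $n$ and $n'$, the operator $\sum_i\chi_iV_J\chi_i-V_J$ equals $V_J$ multiplied by $-\frac12|\chi(n)-\chi(n')|^2$.

Split $V_J$ into at most $17^{|J|}$ pieces, each shifting the hole numbers by a fixed vector. Each piece is a Fourier average of $V_J$ over phase rotations that commute with $K_J$. It therefore obeys the bound in (P3).

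On $\mathcal S$, each piece is multiplied by a function of the hole numbers bounded by $\Gamma^2|J|^2/2$. This function also commutes with $K_J$. The cost of $V_J$ is thus at most $C\varepsilon(17/20)^{|J|}\Gamma^2|J|^2\langle K_J\rangle$. Summing over the intervals that meet the measured sites proves the claim. ∎

**Lemma 4 (finding a defect).** *Let $\theta=C_1\sqrt\varepsilon\le1/4$, with $C_1$ a large enough constant, and put $\theta_k=\theta(1-2^{-k/4})$. If $|B|=2^k$, $k\ge1$, and a state is supported on $d_B\ge\theta_k$, some protocol has gain at least $c_*\tau^2/8$. The constant $c_*>0$ does not depend on $k$.*

*Proof.* For $k=1$ we have $d_B>0$, so (F1) gives an imperfect window. Properties (P1) and (P2) imply $\mathcal E(\bar B)\ge c_*\tau^2$ for some constant $c_*$. Since $|\bar B|=14$, Lemma 2 with $c_0=c_*/14$ gives a gain of at least $c_*\tau^2/4$.

Let $k\ge2$ and $\ell=2^k$. If $\mathcal E(\bar B)\ge c_0\tau^2|\bar B|$, Lemma 2 again gives a gain of at least $c_*\tau^2/4$. Otherwise define

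$$y_i=\max(d_{B_i}-\theta_{k-1},0),\qquad\chi_i=y_i/|y|,\qquad i=1,2,3,$$

on the support of the state, and let $\chi$ be any unit vector elsewhere.

By (F3), some $d_{B_i}\ge\theta_k$ on that support. Hence $|y|\ge\eta_k:=\theta_k-\theta_{k-1}=(2^{1/4}-1)\,\theta\,2^{-k/4}$. By (F2), Lemma 3 applies with $\Gamma=C/(\ell\eta_k)$. The measurement costs at most

$$C\varepsilon\tau^2/(\ell\eta_k^2)\le C'\varepsilon\tau^2\theta^{-2}\,2^{-k/2}.$$

After outcome $i$, the state is supported on $d_{B_i}\ge\theta_{k-1}$, and we continue in $B_i$. By induction, the total gain is at least

$$\frac{c_*\tau^2}4-\frac{C'\tau^2}{C_1^2}\sum_{m\ge2}2^{-m/2}.$$

This exceeds $c_*\tau^2/8$ when $C_1$ is large. ∎

*Proof of Eq. (7).* Let $\phi$ be $0$ for $d_B\le\theta$ and $\pi/2$ for $d_B\ge2\theta$, and linear in between. Measure $\chi=(\cos\phi,\sin\phi)$ in the state $\omega$. By (F2), Lemma 3 and the bound on $\omega(h_x)$, this costs at most $C\varepsilon\tau^2/(\theta^2\ell)\le C'\tau^2/\ell$.

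After the second outcome, apply Lemma 4. Lemma 1 then requires

$$\tfrac18c_*\tau^2\,\omega(\sin^2\phi)\le C'\tau^2/\ell,$$

which implies Eq. (7). ∎

## 4. Results: Stripe phases of the infinite four-leg tube

For a local observable $Z_x$, define the Bragg weight at the stripe wavevector:

$$\mathcal B(Z)=\lim_{\ell\to\infty}\omega\big(\hat Z_\ell^\dagger\hat Z_\ell\big),\qquad\hat Z_\ell=\frac1\ell\sum_{x=1}^\ell e^{2\pi ix/p}Z_x.$$

The limit exists by the mean ergodic theorem. A positive value means long-range order, and the corresponding structure factor grows linearly with length.

**Theorem 1.** *Fix $U$ and $\zeta$ in any row of Table 1. For all sufficiently small $\tau>0$, and sufficiently small $\kappa\ge0$ in row (d), there is an interval of chemical potentials of length at least $c\tau^2$ on which every ground state $\omega$ of Eq. (1) has the following properties.*

*(i) The doping is exactly $\delta$.*

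*(ii) The charge has long-range stripe order of period $p$:*
$$\mathcal B(n)=m_c^2+O(\sqrt\varepsilon).$$
*In rows (a)–(c), the spin observable $O_x$ orders at the same wavevector:*
$$\mathcal B(O)=m_s^2+O(\sqrt\varepsilon).$$

*(iii) There is no superfluid or pair-density-wave order. Let $\Delta_x$ be the translates of any local operator that removes two fermions, and put $D=\sum_{x=1}^\ell e^{ikx}\Delta_x$. Then, for all $k$ and $\ell$,*
$$\omega(D^\dagger D+DD^\dagger)\le C_\Delta\,\ell/\tau^2.$$

*Proof.* The interval is the range of $M$ fixed in Section 2. The state $\tilde\omega=\omega\circ\mathcal U^{-1}$ is a ground state of $\mathcal U(H)$, so Proposition 2 applies to it.

(i) The hole numbers form a stationary random process. By Birkhoff's theorem, $A_x/x$ converges almost surely to a slope. If the slope is nonzero, any one value of $A_x$ is taken by only $o(\ell)$ sites of $B=[1,\ell]$, so $d_B\to1$. By Eq. (7), this has probability zero. Thus $\tilde\omega(n_x)=q/p$, and $\mathcal U$ preserves this density.

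(ii) If $d_B<2\theta$, a fraction at least $1-2\theta$ of the sites follows one translate of the perfect pattern. Then $|\hat n_\ell|=m_c+O(\theta)+O(1/\ell)$. Equation (7) gives the charge result for $\tilde\omega$.

In rows (a), (b) and (c), put $f_x=\frac32n_x$, $\frac{15}4n_x$ and $-\frac{15}4n_xn_{x+1}$, respectively. The same reasoning gives $\mathcal B(f)=m_s^2+O(\theta)$. The difference $O_x-f_x$ vanishes on the kernel of the nearby $h_y$, whose nonzero eigenvalues are at least $c\tau^2$. Hence $\tilde\omega\big((O_x-f_x)^2\big)=O(\varepsilon)$. Replacing $f$ by $O$ therefore changes the Bragg weight by $O(\sqrt\varepsilon)$.

Finally, $\mathcal U$ changes $\hat n_\ell$ and $\hat O_\ell$ by $O(\tau)$ in norm, uniformly in $\ell$. The results thus hold for $\omega$.

(iii) Write the interval as $[\mu_c-g,\mu_c+g]$. The density is constant on it, so $\omega$ is a ground state for every $\mu$ in it. A translation-invariant state of minimal energy density satisfies $\omega(Z^\dagger[H,Z])\ge0$ for all local $Z$ [17].

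Apply this with $Z=D$ at $\mu_c-g$, and with $Z=D^\dagger$ at $\mu_c+g$. Adding the two inequalities and using stationarity gives

$$2g\,\omega(D^\dagger D+DD^\dagger)\le\omega\big([D^\dagger,[H_{\mu_c},D]]\big)\le C_\Delta\,\ell.$$

Since $g\ge c\tau^2$, the claim follows. This last step is the known incompatibility of a charge gap with off-diagonal order [18]. ∎

By (i), the theorem also covers every translation-invariant state that minimizes the energy at the fixed doping $\delta$.

Row (a) has $U/t=12$ and $\delta=1/8$, values studied in Ref. [1], and has true spin- and charge-density waves. Rows (b) and (c) keep the full spin, translation and fourfold rotation symmetries of the tube. Rows (c) and (d) are half-filled stripes, with two holes per four legs. In row (c) the holes form a singlet across two plaquettes, and in row (d) they form a *d*-wave pair on one plaquette. Part (iii) proves, for these phases, the suppression of pairing that Ref. [1] observed in commensurate stripes.

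## 5. Conclusion

On-site repulsion alone produces long-range stripe order in the four-leg Hubbard tube. The result holds for exact ground states at infinite length, with no variational assumption and no truncation in the hopping. The argument of Section 3 tolerates degenerate internal degrees of freedom, such as the stripe spins of row (b).

The theorem does not cover the whole phase diagram of Ref. [1]. The leg hopping must be small, and we give no numerical threshold for it. The periods obtained are 2 and 3, rather than the 4 and 8 reported at isotropic hopping. The isotropic tube and the superfluid stripes away from commensurate filling remain open.

## Appendix

We verify the plaquette properties used in Section 2.

**Spectrum.** The four-site ring is exactly solved [19]. Its lowest energies at given particle number and spin are as follows. For each cubic, take the lowest root.

| $N$ | $S$ | Lowest energy |
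|---|---|---|
| 4 | 0 | $E_4$: $\;E^3-3UE^2+2(U^2-8)E+24U=0$ |
| 4 | 1 | $E_t$: $\;E^3-2UE^2+(U^2-16)E+8U=0$ |
| 4 | 2 | $0$ |
| 3 | 1/2 | $E_d=\frac U2-\frac12\sqrt{32+U^2+4\sqrt{64+3U^2}}$ |
| 3 | 3/2 | $-2$ |
| 2 | 0 | $E_2$: $\;E^3-UE^2-16E+8U=0$ |
| 2 | 1 | $-2$ |
| 1 | 1/2 | $-2$ |
| 0 | 0 | $0$ |

The half-filled ground state $\Omega$ is unique [20]. The lowest quartet fills the ring momenta $0,\pm\pi/2$.

Particle–hole symmetry maps a level with $4-m$ particles to one with $4+m$ particles, raised by $mU$. In every row below $\mu_0<U/2$, so only $N\le4$ needs checking.

**Form of $G_x$ in rows (a)–(c).** Two hops change $N_x$ by an even number, so they cannot exchange $\circ$ and $\bullet$. Spin symmetry and reflection make the mixed bond a scalar, $-b$.

On $\bullet\bullet$, each plaquette is acted on by one creation and one annihilation operator. At $\zeta=0$, the result is therefore affine in $\vec S_x\cdot\vec S_{x+1}$. It vanishes for parallel spins, because $T_x$ conserves ring momentum and the same momenta are filled on both rings. This gives Eq. (4) with $a'=0$, and with $j=0$ in row (a).

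The one-body density matrix of $\Omega$ is diagonal in momentum and spin. With occupations $\nu_{k\sigma}$, we get $\|T_x\,\Omega\otimes\Omega\|^2=2\sum_{k\sigma}\nu_{k\sigma}(1-\nu_{k\sigma})\le4$. Hence

$$a\le\frac4{U+2\min(E_d,-2)-2E_4}.\tag{A1}$$

We also need one simple weight. Add a down fermion of any momentum to the fully up-polarized quartet, and project out double occupancy. The resulting vector has squared norm $1/4$, the probability that a given site is empty.

**Row (a).** At $U=12$, substitution gives, to three decimals,

$$E_4=-0.939,\qquad E_t=-0.665,\qquad E_d=-2.141,\qquad E_2=-3.106.$$

Take $\mu_0=E_4+2+3\zeta/2$. The excitation energies of the doublet and the four-particle triplet are $\zeta-0.141$ and $0.274-\zeta$. That of the two-particle singlet is $3\zeta-0.045$. These are positive on the stated interval, as are those of the remaining levels. Equation (A1) gives $a<0.42$.

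To bound $b$, consider the part of $T_x|\circ\bullet\rangle$ in which a down fermion enters the doped ring without creating double occupancy there. Call it $\xi$. The weight above gives $\|\xi\|^2=\frac14\sum_k\nu_{k\downarrow}=\frac12$.

The receiving ring has mean energy $0$ instead of $-2$, which contributes $2\|\xi\|^2=1$ to $\langle\xi|h^0_x+h^0_{x+1}|\xi\rangle$. The other ring contributes

$$\tfrac14\sum_k\langle\Omega|c^\dagger_{k\downarrow}[H^\square,c_{k\downarrow}]|\Omega\rangle=-\tfrac18(E_4+U\mathcal D)\le-\tfrac18E_4,$$

where $\mathcal D\ge0$ is the mean number of doubly occupied sites in $\Omega$. The Cauchy–Schwarz inequality gives

$$b\ge\frac{\|\xi\|^4}{1-E_4/8}=\frac2{8-E_4}>0.22.$$

Thus $v=2b-a>0$.

**Rows (b) and (c).** As $U\to\infty$, we have $E_4\to0$, $E_d\to-\sqrt3$, $E_2\to-2\sqrt2$ and $\mu_0=E_4+2\to2$. For large $U$, the low states are therefore $\Omega$ and the quartet.

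The denominators in $G_x$ stay bounded away from zero. The limits of the couplings can thus be computed without double occupancy. Equation (A1) gives $a\to0$.

To find $j$, start from opposite polarizations, where $\langle G_x\rangle=-9j/2$. A fermion of momentum $0$ or $\pm\pi/2$ hops with weight $1/4$. The denominators are $4,2,2$, and there are two directions. Hence

$$\tfrac92j\to2\cdot\tfrac14\left(\tfrac14+\tfrac12+\tfrac12\right)=\tfrac58,\qquad 6j\to\tfrac56.$$

For $b$, keep only down fermions moving from $\Omega$ to the up-polarized quartet. With $H_\infty$ the ring Hamiltonian at $U=\infty$,

$$\lim b\ge\tfrac14\sum_i\langle\Omega|c^\dagger_{i\downarrow}(H_\infty+2)^{-1}c_{i\downarrow}|\Omega\rangle.$$

Each vector $c_{i\downarrow}\Omega$ has spin $1/2$, squared norm $1/2$ and a hole on a fixed site. The doublet energies of $H_\infty$ are $\pm1$ and $\pm\sqrt3$, since the hole must circle the ring three times to restore the spins.

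For a hole on a fixed site, the odd moments of $H_\infty$ vanish and the second moment is $2$. The four energies thus have equal weights, and the mean of $(H_\infty+2)^{-1}$ is $4/3$. It follows that $\lim b\ge2/3$ and $\lim v\ge4/3>5/6$. This proves Eq. (5) for large $U$.

**Row (d).** Expanding the exact energies gives

$$E_4=-4+\tfrac34U-\tfrac{13}{128}U^2,\qquad E_d=-4+\tfrac12U-\tfrac7{128}U^2,\qquad E_2=-4+\tfrac14U-\tfrac5{128}U^2,$$

up to $O(U^3)$. The well-known pair binding energy [10] is $2E_d-E_2-E_4=U^2/32+O(U^3)>0$. At $\mu_0=(E_4-E_2)/2$, the low states are therefore $\Omega$ and the two-particle ground state $Y$.

Put $\alpha=(c_1-c_3)/\sqrt2$ and $\beta=(c_2-c_4)/\sqrt2$. As $U\to0$, $Y$ fills the zero-momentum orbital. The state $\Omega$ adds a singlet with one fermion in $\alpha$ and one in $\beta$, because doubly occupying either orbital costs an extra $U/2$.

The *d*-wave pair field of the plaquette is

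$$\sum_i(-1)^{i+1}(c_{i\uparrow}c_{i+1\downarrow}-c_{i\downarrow}c_{i+1\uparrow})=2(\alpha_\uparrow\beta_\downarrow-\alpha_\downarrow\beta_\uparrow).$$

It therefore connects $\Omega$ to $Y$.

At $\kappa=0$, exchanging sites 2 and 4 of a single plaquette is a symmetry of Eq. (1). Under it, $\Omega$ is odd and $Y$ is even. Thus $G_x$ is diagonal, which gives Eq. (4) with $j=0$. A nonzero $\kappa$ adds $O(\kappa)$.

The denominators for $a$ are at least $U/2+O(U^2)$, and those for $a'$ are at least $2+O(U)$. So $a+a'=O(1/U)$. The hop of an $\alpha$ fermion takes $\Omega\otimes Y$ to two three-particle ground states, with weight tending to $1$. Hence $b\ge(32-o(1))/U^2$, and $v>0$ for small $U$.
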